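\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\tp}{{\mathsf t}}

\title{On the complexity of quantum element-wise transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 68Q12, 15A60, 41A10}

\begin{document}

\begin{abstract}
We determine the quantum query complexity of applying a continuous function to each entry of a block-encoded real $N$-by-$N$ matrix. Up to universal constants in the number of queries and in the error, it is the approximate degree of the function with respect to the weight $x^2+1/N$. We also determine the optimal normalization, and give circuits which attain both bounds with a workspace independent of the function. For bounded polynomials of degree $d$ vanishing at $0$, the worst case normalization drops from exponential in $d$ to $O(d^2)$. As a consequence, the number of queries is bounded independently of $N$ at every accuracy if and only if the function has a second order expansion at the origin. Holomorphic functions of complex matrices are treated as well.
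\end{abstract}

\maketitle

\section{Introduction}

Quantum algorithms which apply a function to the \emph{spectrum} of a matrix are by now well understood, and their cost is governed by uniform polynomial approximation (see \cite{GSLW,MS}). Algorithms which apply a function to the \emph{entries} of a matrix, as one does with the activation function of a neural network, are more recent (see \cite{Guo,RS,YLYF}). Rossi and Sarkar call them quantum element-wise transforms, and draw attention to the problem of characterizing their cost, in particular their query complexity and success probability \cite[Section I]{RS}. This article solves the problem for the number of queries and for the normalization, which is the parameter controlling the success probability. We do so for every continuous function and in every dimension.

Let us first fix the terminology. A \emph{contraction} is a matrix of operator norm at most $1$. Throughout, $N$ is a power of $2$ and $s\geq1$ is an integer. A \emph{block-encoding} of an $N$-by-$N$ contraction $A$, with $s$ ancilla qubits, is a unitary $U$ on $\C^{2^s}\otimes\C^N$ such that
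\[(\langle0|\otimes I)U(|0\rangle\otimes I)=A.\]
A \emph{$T$-query circuit} is a product of fixed unitaries and of at most $T$ controlled applications of $U$ or $U^*$, acting on $\C^N$ and on finitely many ancilla qubits. It is itself a block-encoding of an $N$-by-$N$ matrix, which we denote by $B(U)$. When counting gates, we allow all one- and two-qubit unitaries. Given a function $f$, we write $f[A]=[f(A_{ij})]$. The letters $C$ and $c$ denote positive universal constants which may change from line to line.

\begin{definition}\label{DefImpl}
Let $f\colon[-1,1]\to\R$ be continuous. A circuit \emph{implements $f$ with normalization $\alpha$ and error $\eps$} if
\[\|\alpha B(U)-f[A]\|\leq\eps\]
for every real $N$-by-$N$ contraction $A$ and every block-encoding $U$ of $A$. We let $Q_N(f,\eps)$ be the least $T\geq1$ such that a $T$-query circuit implements $f$ with error $\eps$ and with some normalization.\footnote{Our bounds on $Q_N(f,\eps)$ hold for all $s\geq1$, so $s$ is left out of the notation.}
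\end{definition}

When such a circuit is used to apply $f[A]$ to a state, its success probability is proportional to $\alpha^{-2}$. Guo et al.\ \cite{Guo} implemented polynomials as linear combinations of entrywise powers, using a circuit for entrywise products (see also \cite{ZZRF}). Rossi and Sarkar corrected this construction and reduced its workspace:

\begin{theorem}[{\cite[Theorem I.1]{RS}}]\label{ThmRS}
A polynomial $\sum_{k=1}^dc_kx^k$, $d\geq2$, can be implemented without error, with normalization $\sum_k|c_k|$, using $O(d)$ queries and $O(s+\log N\log d)$ ancilla qubits.
\end{theorem}

They also prove lower bounds for several resources, and give families of functions which nearly attain them. Yang, Li, Yao and Fan \cite{YLYF} then obtained trade-offs between depth, workspace and normalization. To our knowledge, neither the optimal normalization nor the query complexity was known for a general function. Notice that the normalization in Theorem \ref{ThmRS} can be very large: for the Chebyshev polynomials, which are bounded by $1$, it has order $(1+\sqrt2)^d$.

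Both quantities turn out to be described by a single weight.

\begin{definition}
For $n\geq1$, let $w_n(x)=x^2+1/n$, and let $f\colon[-1,1]\to\R$ be continuous.
\begin{enumerate}
\item We set
\[|f|_n=\sup_{|x|\leq1}\frac{|f(x)|}{w_n(x)}\quad\text{and}\quad\|f\|_n=\min_{a\in\R}\big(|a|+|f-ax|_n\big).\]
\item The \emph{weighted approximate degree} $\deg_n(f,\eps)$ is the least $d\geq1$ such that $|f-p|_n\leq\eps$ for some real polynomial $p$ of degree at most $d$.
\end{enumerate}
\end{definition}

Since $B(U)$ is a contraction, the normalization is at least $\sup_A\|f[A]\|-\eps$. Our first result computes this supremum.

\begin{theorem}\label{ThmNorm}
For every continuous $f\colon[-1,1]\to\R$,
\[c\|f\|_N\leq\sup_A\|f[A]\|\leq2\|f\|_N,\]
where $A$ ranges over the real $N$-by-$N$ contractions.
\end{theorem}

The next theorem shows that this is the only obstruction, and that reaching it costs no more than a constant factor in queries.

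\begin{theorem}\label{ThmCircuit}
A real polynomial $p$ of degree at most $d$, $d\geq1$, can be implemented without error, with normalization at most $C\|p\|_N$, using $O(d)$ queries, $O(s+\log N)$ ancilla qubits and $O(d(s+\log N))$ further gates.
\end{theorem}

Our main result says that no circuit does better than weighted approximation followed by Theorem \ref{ThmCircuit}, whatever its normalization and its size.

\begin{theorem}\label{ThmMain}
For every continuous $f\colon[-1,1]\to\R$, every $N$ and every $\eps>0$,
\[c\deg_N(f,C\eps)\leq Q_N(f,\eps)\leq C\deg_N(f,\eps/2).\]
The upper bound is attained with normalization at most $C(\|f\|_N+\eps)$ and with $O(s+\log N)$ ancilla qubits.
\end{theorem}

Varying a single entry of $A$ only bounds $Q_N$ from below by the unweighted approximate degree, which does not depend on $N$. The full lower bound is proved in two steps. Random matrices with matching moments give it up to an additive term of order $\log^3N$ (Proposition \ref{PropLog}), and a comparison of permutation matrices with Hadamard matrices removes this term (Proposition \ref{PropNoLog}).

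In concrete cases, we obtain the following (see Examples \ref{ExSmooth} and \ref{ExReLU}):
\begin{itemize}
\item a polynomial of degree $d$ with $p(0)=0$ and $|p|\leq1$ on $[-1,1]$ needs only normalization $O(\min\{d^2,N\})$,
\item $\tanh(\beta x)$, with $\beta\geq1$ and $\eps\leq1$, needs only normalization $O(\beta^2)$ and $O(\beta\log(2\beta/\eps))$ queries, and
\item for the rectifier $\max\{x,0\}$ and $\eps\leq c\sqrt N$, the optimal normalization has order $\sqrt N$ and the query complexity has order $N/\eps$.
\end{itemize}
More generally, the behavior of $f$ at the origin decides whether the cost grows with the dimension.

\begin{corollary}\label{CorFree}
Let $f\colon[-1,1]\to\R$ be continuous with $f(0)=0$.
\begin{enumerate}
\item For a given $\eps>0$, $f$ can be implemented with error $\eps$ and with normalization bounded in $N$ if and only if $f(x)=ax+O(x^2)$ for some $a\in\R$.
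\item We have $\sup_NQ_N(f,\eps)<\infty$ for all $\eps>0$ if and only if there are $a,b\in\R$ with $f(x)=ax+bx^2+o(x^2)$ as $x\to0$.
\end{enumerate}
\end{corollary}

These results concern real matrices, while Theorem \ref{ThmRS} also applies to complex ones. In Section \ref{SecComplex}, we settle the case of holomorphic functions of complex entries, where the weighted norm is replaced by the supremum norm on the disc (Theorem \ref{ThmComplex}).

\section{The norm of an element-wise transform}

This section contains the proof of Theorem \ref{ThmNorm}. A Hadamard matrix of size $n$ has norm $\sqrt n$, while the all-ones matrix has norm $n$. Braga and Ch\'avez-Dom\'inguez \cite{BC1,BC2} used this gap to derive Jensen's functional equation from uniform bounds on entrywise maps. We need a quantitative three-term version of their argument.

\begin{lemma}\label{LemThree}
Suppose that $\|f[A]\|\leq1$ for all real $N$-by-$N$ contractions $A$. If $t_0,t_1,t_2\in[-\tau,\tau]$, $\tau\leq1$, and $t_0+t_1+t_2=0$, then
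\[|f(t_0)+f(t_1)+f(t_2)|\leq36\,w_N(\tau).\]
\end{lemma}

\begin{proof}
Diagonal matrices show that $|f|\leq1$, so we may assume $\tau\leq1/2$. Let $n=3^m$ be the largest power of $3$ with $n\leq N$ and $4\tau^2n\leq1$. Then $1/n\leq12w_N(\tau)$. For $v\in\F_3$, put
\[A_v=[t_{\langle i,j\rangle+v}]_{i,j\in\F_3^m}.\]
Let $\omega=e^{2\pi\mathrm i/3}$. As the $t_u$ add up to zero, $t_u=\gamma\omega^u+\bar\gamma\omega^{-u}$ for some $|\gamma|\leq\tau$. The complex Hadamard matrix $[\omega^{\langle i,j\rangle}]$ has norm $\sqrt n$, so $\|A_v\|\leq2\tau\sqrt n\leq1$. Padding $A_v$ with zeros and compressing, we get $\|f[A_v]\|\leq1$. Every entry of $f[A_0]+f[A_1]+f[A_2]$ equals $f(t_0)+f(t_1)+f(t_2)$, so this number has modulus at most $3/n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmNorm}]
Let $A$ be a real contraction of size at most $N$. Its rows and columns have Euclidean norm at most $1$. Hence, for any $q$, the rows and columns of $q[A]$ have $\ell_1$-norm at most $2|q|_N$, and Schur's test gives
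\begin{equation}\label{EqSchur}
\|q[A]\|\leq2|q|_N.
\end{equation}
The upper bound follows by taking $q=f-ax$.

For the lower bound, we may assume that the supremum is $1$. Let $\delta=N^{-1/2}$, $a=f(\delta)/\delta$ and $g=f-ax$. Then $g(\delta)=0$, and $g$ satisfies the conclusion of Lemma \ref{LemThree}. Triples of the forms $(0,0,0)$, $(x,-x,0)$ and $(x,y,-x-y)$ give
\begin{equation}\label{EqCauchy}
|g(x)+g(-x)|\leq Cw_N(x),\qquad|g(x+y)-g(x)-g(y)|\leq Cw_N(x+y)
\end{equation}
for $x,y\geq0$ with $x+y\leq1$.

Let $S$ be the maximum of $|g|$ on $[0,\delta]$. By \eqref{EqCauchy}, we have $|g(x)|\leq S/2+C/N$ on $[0,\delta/2]$ and $|g(x)|\leq|g(\delta-x)|+C/N$ on $[\delta/2,\delta]$. So $S\leq C/N$. For $x\in[\delta,1]$, \eqref{EqCauchy} gives
\[\frac{|g(x)|}{x^2}\leq\frac12\cdot\frac{|g(x/2)|}{(x/2)^2}+C.\]
Therefore the maximum of $|g(x)|/x^2$ on $[\delta/2,1]$ is at most $C$. Using \eqref{EqCauchy} for negative $x$, we conclude that $|g|_N\leq C$. Finally, $|a|\leq|f(1)|+|g(1)|\leq C$.
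\end{proof}

\section{Circuits with optimal normalization}\label{SecCircuit}

We now prove Theorem \ref{ThmCircuit}. Guo, Mitarai and Fujii \cite{GMF} transform the amplitudes of a state by placing them on the diagonal of a matrix and transforming its spectrum. Rattew and Rebentrost \cite{RR} avoid a loss depending on the dimension by first factoring $x$ out of the function. We adapt these ideas to matrices by factoring out $x^2$, with one factor for the rows and one for the columns.

The following consequence of Bernstein's inequality will be used repeatedly. If $P$ has degree at most $D$, $D\geq1$, and $|P|\leq1$ on $[-1,1]$, then $|P'(0)|\leq CD$ and
\begin{equation}\label{EqBern}
\Big|P(x)-\sum_{j<k}\frac{P^{(j)}(0)}{j!}x^j\Big|\leq C(D|x|)^k\quad\text{for }|x|\leq1\text{ and }k=2,3.
\end{equation}
Indeed, $|P^{(j)}|\leq CD^j$ on $[-1/2,1/2]$ for $j\leq3$. This gives \eqref{EqBern} by Taylor's theorem if $|x|\leq1/2$, and by the triangle inequality otherwise.

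\begin{lemma}\label{LemSplit}
Let $n\geq1$ be real, and let $q$ be a real polynomial of degree at most $d$ with $|q|_n\leq1$. Then
\[q(x)=ax+x^2g(x)+\tfrac1nh(x),\]
where $g,h$ are real polynomials of degree at most $7d$, and $|a|,|g|,|h|\leq C$ on $[-1,1]$. If $d\leq\sqrt n$, then $h$ can be taken to be constant.
\end{lemma}

\begin{proof}
Pick an odd integer $m\in[\sqrt n,3\sqrt n]$. The formula
\[v(\sin\theta)=\Big(\frac{\sin m\theta}{m\sin\theta}\Big)^2\]
defines an even polynomial $v$ of degree $2m-2$, with $v(0)=1$. On $[-1,1]$ we have $0\leq v\leq\min\{1,(mx)^{-2}\}$ and, by \eqref{EqBern}, $1-v\leq Cm^2x^2$. So the polynomials $g_0=q(1-v)/x^2$ and $h_0=nqv$ are bounded by $C$. They have degree at most $d+6\sqrt n$, and $q=x^2g_0+h_0/n$. This settles the case $d>\sqrt n$.

If $d\leq\sqrt n$, then \eqref{EqBern} gives $h_0/n=h_0(0)/n+ax+x^2g_1$ with $|a|,|g_1|\leq C$. Take $h=h_0(0)$ and $g=g_0+g_1$. Since $x^2g=q-q(0)-ax$, the degree of $g$ is at most $d$.
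\end{proof}

Given an $N$-by-$N$ matrix $A$, we define a diagonal operator $\Delta$ on $\C^N\otimes\C^N$, an isometry $V\colon\C^N\to\C^N\otimes\C^N$ and a unit vector $|u\rangle$ by
\[\Delta|i,j\rangle=A_{ij}|i,j\rangle,\qquad V|j\rangle=|j,j\rangle,\qquad|u\rangle=N^{-1/2}\sum_j|j\rangle.\]

\begin{lemma}\label{LemFactor}
For any functions $g$ and $h$ defined on the entries of $A$,
\begin{align}
[A_{ij}^2\,g(A_{ij})]&=V^*(I\otimes A)\,g(\Delta)\,(A\otimes I)V,\label{EqFac1}\\
\tfrac1Nh[A]&=(I\otimes\langle u|)\,h(\Delta)\,(|u\rangle\otimes I).\label{EqFac2}
\end{align}
Moreover, $\Delta$ can be block-encoded with one query, $s+\log_2N$ ancilla qubits and $O(\log N)$ gates.
\end{lemma}

\begin{proof}
We have $(A\otimes I)V|j\rangle=\sum_kA_{kj}|k,j\rangle$ and $\langle i|V^*(I\otimes A)=\sum_lA_{il}\langle i,l|$. The only basis vector which occurs in both sums is $|i,j\rangle$. This gives \eqref{EqFac1}, and \eqref{EqFac2} is obtained in the same way.

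To encode $\Delta$, adjoin to $|i,j\rangle$ a third register in the state $|0\rangle$. Add $j$ to it bitwise, apply $U$ to it and to $s$ ancilla qubits, and add $i$ to it bitwise. The new qubits all return to $|0\rangle$ with amplitude $A_{ij}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmCircuit}]
Subtracting a linear function from $p$ and applying Lemma \ref{LemSplit}, we can write $p=ax+x^2g+h/N$, where $g,h$ have degree $O(d)$ and $|a|,|g|,|h|\leq C\|p\|_N$.

We use \cite[Theorem 56]{GSLW}: if a Hermitian matrix $\Delta$ is block-encoded with $b$ ancilla qubits, and $P$ is a real polynomial of degree $D$ with $|P|\leq1/2$ on $[-1,1]$, then $P(\Delta)$ can be block-encoded with $O(D)$ calls to that encoding and its inverse, $b+2$ ancilla qubits and $O((b+1)D)$ gates. As $A$ is real, our $\Delta$ is Hermitian. So $g(\Delta)$ and $h(\Delta)$ can be block-encoded with normalization $C\|p\|_N$.

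The isometry $V$ consists of controlled-NOT gates on a fresh register, and $|u\rangle$ is prepared by Hadamard gates. Block-encodings with separate ancilla qubits can be multiplied. Hence the right-hand sides of \eqref{EqFac1} and \eqref{EqFac2} are block-encoded with normalization $C\|p\|_N$, the latter after a swap of the two registers. Their sum with $aA$ is $p[A]$, and a sum of three block-encoded matrices can be block-encoded with the sum of their normalizations \cite[Lemma 52]{GSLW}. Altogether we have used $O(d)$ queries, $O(s+\log N)$ ancilla qubits and $O(d(s+\log N))$ gates.
\end{proof}

\section{Admissible functions and matching moments}

In this section, we prove the lower bound of Theorem \ref{ThmMain} up to a logarithmic term. As in the polynomial method of \cite{BBCMW}, all we retain from a circuit is that its amplitudes are polynomials in the input. For an $n$-by-$n$ matrix $A$ with entries in $[-1,1]$, write
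\[S_r(A)=\frac1n\sum_{i,j}r(A_{ij}).\]

\begin{definition}
A continuous $r\colon[-1,1]\to[-2,2]$ with $r(0)=0$ is \emph{$(T,N)$-admissible} if, for each integer $1\leq n\leq N$, there is a real polynomial $\Phi_n$ of degree at most $T$ in the entries of a $2n$-by-$2n$ matrix such that
\begin{equation}\label{EqAdm}
|\Phi_n(U)-S_r(A)|\leq1
\end{equation}
whenever $U$ is real orthogonal and $A$ is its upper left $n$-by-$n$ block.
\end{definition}

\begin{lemma}\label{LemAdm}
If $T=Q_N(f,\eps)$, then $f/\eps-p_0$ is $(T,N)$-admissible for some real polynomial $p_0$ of degree at most $T$.
\end{lemma}

\begin{proof}
Let $U$ be a real orthogonal matrix on $\C^2\otimes\C^n$ with upper left block $A$. Extend it to $\C^2\otimes\C^N$ by flipping the ancilla qubit on the remaining $N-n$ coordinates, and let it act trivially on the other $s-1$ ancilla qubits. The result $\widetilde U$ is a block-encoding of $A\oplus0$, and the entries of $\widetilde U$ and $\widetilde U^*$ are affine in those of $U$. Let $u_n$ be the uniform unit vector on the first $n$ coordinates. Then
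\[\Phi_n(U)=\eps^{-1}\operatorname{Re}\langle u_n|\alpha B(\widetilde U)|u_n\rangle\]
has degree at most $T$ and satisfies \eqref{EqAdm} for $r=f/\eps$.

Take $n=1$ and let $U_\theta$ be the rotation by $\theta$. The even part of $\theta\mapsto\Phi_1(U_\theta)$ equals $p_0(\cos\theta)$ for a polynomial $p_0$ of degree at most $T$, and $|f/\eps-p_0|\leq1$. After adding a constant to $p_0$, the function $f/\eps-p_0$ vanishes at $0$ and is bounded by $2$. It remains to replace $\Phi_n(U)$ by $\Phi_n(U)-S_{p_0}(A)$.
\end{proof}

Until the end of the proof of Proposition \ref{PropNoLog}, we fix $T\geq1$ and a $(T,N)$-admissible function $r$. Let $M_n$ be the maximum of $|\Phi_n|$ on the orthogonal group. By \eqref{EqAdm} and \eqref{EqSchur},
\begin{equation}\label{EqM}
M_n\leq\min\{3n,\ 1+2\|r\|_N\}.
\end{equation}
For a real $n$-by-$n$ contraction $A$, with transpose $A^\tp$, we set
\[U(A)=\begin{bmatrix}A&(I-AA^\tp)^{1/2}\\(I-A^\tp A)^{1/2}&-A^\tp\end{bmatrix}\quad\text{and}\quad\varphi_n(A)=\Phi_n(U(A)).\]
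The matrix $U(A)$ is orthogonal, and $\varphi_n$ is real analytic where $\|A\|<1$. We put $\varphi_n(A)=0$ if $\|A\|>1$.

\begin{lemma}\label{LemLine}
Let $A,G$ be real $n$-by-$n$ matrices with $\|A\|\leq1/4$ and $\|G\|\leq1$, and let $F(t)=\varphi_n(A+tG)$.
\begin{enumerate}
\item\label{ItTaylor} For $|t|\leq1/(8T)$, $F(t)$ differs from its second order Taylor polynomial at $0$ by at most $CM_n(T|t|)^3$.
\item\label{ItPoly} For each $L\geq1$, there is a polynomial $q$ of degree at most $C(T+L)$ such that $|q|\leq2M_n$ on $[-1,1]$ and $|F-q|\leq M_ne^{-L}$ on $[-1/16,1/16]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For complex $t$ with $|t|\leq1/4$, the matrix $Z=A+tG$ has norm at most $1/2$. Define $U(Z)$ by the formula above, still with transposes, using the binomial series for the square roots. This extends $F$ holomorphically to a neighborhood of that disc, and $U(Z)^\tp U(Z)=I$ by analytic continuation. Both $ZZ^\tp-AA^\tp$ and $Z^\tp Z-A^\tp A$ have norm at most $|t|$, and the binomial series shows that $Y\mapsto(I-Y)^{1/2}$ is $1$-Lipschitz on $\{\|Y\|\leq1/4\}$. Hence $\|U(Z)\|\leq1+2|t|$.

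The polar decomposition of a complex orthogonal matrix has the form $U(Z)=Oe^{\mathrm iX}$, with $O$ real orthogonal and $X$ real skew-symmetric. In particular, $\|U(Z)\|=e^{\|X\|}$. The entire function $z\mapsto\Phi_n(Oe^{zX})$ has exponential type at most $T\|X\|$ and is bounded by $M_n$ on $\R$. By the Phragm\'en--Lindel\"of principle, its modulus at $z=\mathrm i$ is at most $M_ne^{T\|X\|}$. Therefore
\begin{equation}\label{EqGrowth}
|F(t)|\leq M_ne^{2T|t|}\quad\text{for all complex }|t|\leq1/4.
\end{equation}
Cauchy's estimates on the circle of radius $1/(4T)$ now give \eqref{ItTaylor}.

For \eqref{ItPoly}, notice that, by \eqref{EqGrowth}, the $j$-th Taylor coefficient of $F$ is at most $M_ne^{T/2}4^j$ in modulus. So $F$ has a Taylor polynomial $q_0$ of degree at most $C(T+L)$ with $|F-q_0|\leq M_ne^{-L}/2$ on $[-1/8,1/8]$ and $|q_0|\leq M_ne^{C(T+L)}$ on $[-1,1]$. Let $\chi(t)$ be the probability that a binomial variable with parameters $(m,t^2)$ is at most $m/128$. This is a polynomial of degree at most $2m$ which maps $[-1,1]$ into $[0,1]$. By Hoeffding's inequality, $1-\chi\leq e^{-cm}$ if $|t|\leq1/16$, and $\chi\leq e^{-cm}$ if $1/8\leq|t|\leq1$. So $q=\chi q_0$ works if $m$ is a large enough multiple of $\lceil T+L\rceil$.
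\end{proof}

We will turn a measure which annihilates polynomials into two probability distributions with matching moments. This device is well known in statistics (see \cite{LNS,WY}), and dual polynomials play a similar role in the quantum lower bounds of \cite{BKT}. Here the distributions serve as laws of the entries of a random matrix, which has to remain a contraction. We use the following form of \cite[Corollary 3.12 and Remark 3.13]{BvH}, obtained by passing to the symmetric dilation: if $Y$ is an $n$-by-$n$ matrix with independent centered real entries, bounded by $\eta$ and of variance at most $\sigma^2/n$, then
\begin{equation}\label{EqBvH}
\Prob(\|Y\|\geq C\sigma+y)\leq2n\exp(-cy^2/\eta^2)\quad\text{for all }y>0.
\end{equation}
We write $\ell_n=1+\ln n$.

\begin{lemma}\label{LemWindow}
There are universal constants $c_0\in(0,1/256]$ and $K_0$ with the following property. Let $n\leq N$ and $0<\eta\leq(c_0/\ell_n)^{1/2}$. If a finite real measure $\mu$ on $[-1,1]$ annihilates the polynomials of degree at most $K_0(T+\ell_n)$, then
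\[\Big|\int r\,d\mu\Big|\leq C\Lambda,\quad\text{where}\quad\Lambda=\int w_n\,d|\mu|+n^4\,|\mu|(\{|t|>\eta\}).\]
\end{lemma}

\begin{proof}
Assume $\mu\neq0$. Let $\rho$ be the sum of $|\mu|$ and its reflection in the origin, let $\kappa=c_0/(4n\Lambda)$, and define
\[\nu_\pm=\kappa(\rho\pm\mu)+\big(1-\kappa\rho([-1,1])\big)\delta_0.\]
The mass of $|\mu|$ is at most $n\Lambda$, and $\mu$ annihilates $1$ and $t$. So $\nu_\pm$ are centered probability measures, and
\[\int t^2\,d\nu_\pm\leq\frac{c_0}n,\qquad\nu_\pm(\{|t|>\eta\})\leq\frac{c_0}{n^5}.\]

Let $X$ be any $n$-by-$n$ matrix with independent entries, each of law $\nu_+$, $\nu_-$ or $\delta_0$. Let $X'$ be obtained from $X$ by replacing the entries of modulus greater than $\eta$ by $0$. Then $\Prob(X\neq X')\leq n^{-3}$ and $\|\E X'\|\leq c_0$. Apply \eqref{EqBvH} to $X'-\E X'$, whose entries are bounded by $2\eta$, with $\sigma^2=c_0$ and $y=1/8$. If $c_0$ is small enough, we get
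\begin{equation}\label{EqBad}
\Prob(\|X\|>1/4)\leq2n^{-3}.
\end{equation}

Now let $X^\pm$ have independent entries of law $\nu_\pm$. Following Lindeberg's method, we pass from $X^+$ to $X^-$ one entry at a time. At a given step, let $G$ be the matrix unit of the entry being changed, and condition on the matrix $A$ of the other entries, with a zero in that position. If $\|A\|\leq1/4$, let $q$ be given by Lemma \ref{LemLine}\eqref{ItPoly} with $L=3\ell_n$. For $K_0$ large, $\nu_+-\nu_-=2\kappa\mu$ annihilates $q$. As $\eta\leq1/16$, subtracting $q$ gives
\[\Big|\int\varphi_n(A+tG)\,d(\nu_+-\nu_-)(t)\Big|\leq2M_nn^{-3}+6M_nn^{-5}.\]
If $\|A\|>1/4$, we bound this integral by $2M_n$ and use \eqref{EqBad}. Summing over the $n^2$ steps and using \eqref{EqM}, we obtain
\[|\E\varphi_n(X^+)-\E\varphi_n(X^-)|\leq CM_n/n\leq C.\]

The difference $|\varphi_n-S_r|$ is at most $1$ on contractions, and at most $2n$ on the other matrices with entries in $[-1,1]$. So, by \eqref{EqBad} again,
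\[C\geq|\E S_r(X^+)-\E S_r(X^-)|=2n\kappa\Big|\int r\,d\mu\Big|=\frac{c_0}{2\Lambda}\Big|\int r\,d\mu\Big|.\qedhere\]
\end{proof}

\begin{proposition}\label{PropLog}
There is a universal constant $K\geq1$ such that, for every $n\leq N$, some real polynomial $p_n$ of degree at most $D_n=K(T+\ell_n^3)$ satisfies $p_n(0)=0$ and $|r-p_n|_n\leq C$.
\end{proposition}

\begin{proof}
Since $r(0)=0$, the condition $p_n(0)=0$ can be arranged afterwards by subtracting a constant of size $O(1/n)$. Let $D=\lceil K_1(T+\ell_n^3)\rceil$, with $K_1\geq K_0$ large. By the Hahn--Banach theorem, it suffices to show that $|\int r\,d\lambda|\leq C$ for every real measure $\lambda$ which annihilates the polynomials of degree at most $3D$ and satisfies $\int w_n\,d|\lambda|\leq1$. Such a measure has total variation at most $n$.

For $0\leq j\leq D$, let
\[d\lambda_j=\binom Djt^{2j}(1-t^2)^{D-j}\,d\lambda.\]
Each $\lambda_j$ annihilates the polynomials of degree at most $D$. Moreover, $\sum_j\lambda_j=\lambda$ and $\sum_j|\lambda_j|=|\lambda|$. Let $\delta=c_0/(3\ell_n)$ and $I_j=\{t:|t^2-j/D|\leq\delta\}$. For $K_1$ large, Hoeffding's inequality gives
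\[\sum_j|\lambda_j|(I_j^c)\leq2ne^{-2D\delta^2}\leq n^{-4}.\]
It is therefore enough to prove that, for each $j$,
\begin{equation}\label{EqPiece}
\Big|\int r\,d\lambda_j\Big|\leq C\int w_n\,d|\lambda_j|+Cn^4|\lambda_j|(I_j^c).
\end{equation}

Put $y=j/D$. If $y\leq2\delta$, then \eqref{EqPiece} follows from Lemma \ref{LemWindow} with $\eta^2=3\delta$. Suppose $y>2\delta$, so that $y/2\leq t^2\leq2y$ on $I_j$. Fix $c_1\in(0,1)$ such that $2z(1+\ln(2/z))\leq c_0$ for $0<z\leq c_1$. If $y>c_1$, then $w_n\geq c_1/2$ on $I_j$, and \eqref{EqPiece} holds because $|r|\leq2$. If $y\leq c_1$, then Lemma \ref{LemWindow} applies in dimension $n'=\min\{n,\lceil1/y\rceil\}$ with $\eta^2=2y$. Since $w_{n'}\leq3w_n$ on $I_j$ and $w_{n'}\leq2$ everywhere, we again obtain \eqref{EqPiece}.
\end{proof}

\section{Rigidity at the origin and examples}

In this section, we complete the proof of Theorem \ref{ThmMain} and derive its consequences. Proposition \ref{PropLog} shows that $r$ is close to a quadratic polynomial at each small scale. What remains is to rule out a slow drift of the quadratic coefficient from one scale to another.

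\begin{proposition}\label{PropNoLog}
There is a real polynomial $p$ of degree at most $CT$ with $|r-p|_N\leq C$.
\end{proposition}

\begin{proof}
Let $k=(K_2T)^{18}$, where $K_2$ is a large universal integer. Then $D_k$ is at most $T$ times a constant depending only on $K_2$. The constants $C$ in the rest of this proof do not depend on $K_2$. If $N\leq k$, we take $p=p_N$, so assume $N>k$.

Let $a_n=p_n'(0)$ and $b_n=p_n''(0)/2$. Since $|p_n|\leq C$ on $[-1,1]$, \eqref{EqBern} shows that $|p_n(x)-a_nx-b_nx^2|\leq Cx^2$ for $|x|\leq D_n^{-3}$. Hence
\begin{equation}\label{EqJet}
|r(x)-a_nx-b_nx^2|\leq Cw_n(x)\quad\text{for }|x|\leq D_n^{-3}.
\end{equation}
Call a pair of integers $(m,n)$ \emph{close} if $k\leq m\leq n\leq N$ and $\ln n\leq m^{1/20}$. If $K_2$ is large, every pair with $k\leq m\leq n\leq\min\{N,m^{21}\}$ is close, and every close pair satisfies
\[D_m\leq D_n\leq K(m^{1/18}+8m^{3/20})\leq m^{1/6}.\]
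In particular, \eqref{EqJet} holds for $|x|\leq n^{-1/2}$ whenever $k\leq n\leq N$. For a close pair, \eqref{EqJet} applies to both $m$ and $n$ at $x=\pm m^{-1/2}$. Taking odd and even parts, we get
\begin{equation}\label{EqClose}
|a_m-a_n|\leq Cm^{-1/2}\quad\text{and}\quad|b_m-b_n|\leq C.
\end{equation}
Summing the first inequality along $m,2m,4m,\ldots$ gives $|a_m-a_N|\leq Cm^{-1/2}$ for all $k\leq m\leq N$. We set
\[p(x)=p_k(x)+(a_N-a_k)x\quad\text{and}\quad R=\max_{k\leq n\leq N}|b_n-b_k|.\]

\begin{claim}\label{ClaimGlue}
We have $|r-p|_N\leq C(1+R)$, and $M_n\leq C(k^{1/3}+R)$ for all $n\leq N$.
\end{claim}

\begin{proof}
If $|x|\geq k^{-1/2}$, then $|r(x)-p(x)|\leq Cw_k(x)+Ck^{-1/2}|x|\leq Cx^2$. If $0<|x|<k^{-1/2}$, let $n=\min\{N,\lfloor x^{-2}\rfloor\}$. Then $n\geq k$, $|x|\leq n^{-1/2}$, $w_n(x)\leq3w_N(x)$ and $|a_n-a_N||x|\leq Cw_n(x)$. So \eqref{EqJet} gives
\[|r(x)-a_Nx-b_kx^2|\leq(C+R)w_N(x).\]
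As $|p(x)-a_Nx-b_kx^2|\leq Cx^2$ for such $x$, the first assertion follows. Next, $p(0)=0$ and $|p|\leq C$, so \eqref{EqBern} gives $\|p\|_N\leq CD_k^2\leq Ck^{1/3}$. The second assertion now follows from \eqref{EqM}.
\end{proof}

\begin{claim}\label{ClaimDrift}
If $m$ is a power of $4$ and $2^km\leq N$, then $|b_k-b_{km}|\leq C(1+k^{-1/3}R)$.
\end{claim}

\begin{proof}
Write $m=4^e$, and index $m$-by-$m$ matrices by $\F_2^{2e}$. Let $P_z$ be the permutation matrix of the translation by $z$, and let
\[H_{uv}=m^{-1/2}(-1)^{\psi(u+v)},\quad\text{where}\quad\psi(u)=\sum_{i=1}^eu_iu_{e+i}.\]
For $z\neq0$, the function $u\mapsto\psi(u+z)+\psi(u)$ is affine and nonconstant, so $H$ is orthogonal. The matrices $H$ and $P_z$ are all symmetric and commute with each other. For an independent uniform sign $\sigma$ and uniform $z$, consider the random matrices
\[Y^0=\sigma P_z\quad\text{and}\quad Y^1=\sigma HP_z.\]
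Both are centered. For both, $\E\,Y_{uv}Y_{u'v'}$ equals $1/m$ if $u+v=u'+v'$, and equals $0$ otherwise.

Let $\Gamma_l=\mathsf Z^{\otimes(l-1)}\otimes\mathsf X\otimes I_2^{\otimes(k-l)}$ for $1\leq l\leq k$, where $\mathsf X$ and $\mathsf Z$ are the real Pauli matrices. These are anticommuting symmetric signed permutation matrices of size $2^k$, with disjoint supports. Put $x=1/(4\sqrt k)$ and
\[X^i=x\sum_{l=1}^k\Gamma_l\otimes Y_l^i\quad(i=0,1),\]
where the $Y^i_l$ are independent copies of $Y^i$. These matrices have size $n=2^km$. Summands with different $l$ anticommute, whatever their superscripts, and each is symmetric with square $x^2I$. So any sum of summands with distinct $l$ has norm at most $1/4$.

Replace $Y^0_l$ by $Y^1_l$, one $l$ at a time, conditioning on the other summands. The first two moments agree, so the second order Taylor polynomials in Lemma \ref{LemLine}\eqref{ItTaylor} have the same expectation. Using $T^3\leq k^{1/6}$ and Claim \ref{ClaimGlue}, we get
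\[|\E\varphi_n(X^0)-\E\varphi_n(X^1)|\leq CkM_n(Tx)^3\leq C(1+k^{-1/3}R).\]

Each row of $X^0$ has $k$ nonzero entries, of modulus $x$, and each row of $X^1$ has $km$ nonzero entries, of modulus $x/\sqrt m$. Each of these entries has a uniform sign. Let $r_{\mathrm{ev}}$ be the even part of $r$. Since $r(0)=0$, \eqref{EqJet} gives
\begin{align*}
\E S_r(X^0)&=k\,r_{\mathrm{ev}}(x)=b_k/16+O(1),\\
\E S_r(X^1)&=km\,r_{\mathrm{ev}}(x/\sqrt m)=b_{km}/16+O(1).
\end{align*}
The claim now follows from \eqref{EqAdm}.
\end{proof}

Let $k\leq n\leq N$. Suppose first that $n\leq4^k$, and put $n'=\min\{n,k^{21}\}$. As $\ln n\leq2k\leq k^{21/20}$, both $(k,n')$ and $(n',n)$ are close. So $|b_n-b_k|\leq C$ by \eqref{EqClose}. If $n>4^k$, pick a power $m$ of $4$ with $\sqrt n/4<m\leq\sqrt n$. Then $2^km\leq n$ and $\sqrt n\leq km\leq n$. So Claim \ref{ClaimDrift} applies, and $(km,n)$ is close. Together, the two cases give
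\[R\leq C+Ck^{-1/3}R.\]
As $R$ is finite, taking $K_2$ large yields $R\leq2C$. Claim \ref{ClaimGlue} then finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
If $|f-p|_N\leq\eps/2$, then $\|f[A]-p[A]\|\leq\eps$ by \eqref{EqSchur}, and $\|p\|_N\leq\|f\|_N+\eps/2$. So Theorem \ref{ThmCircuit} gives the upper bound and the last assertion.

Conversely, let $T=Q_N(f,\eps)$. Take $p_0$ from Lemma \ref{LemAdm}, and let $p$ be given by Proposition \ref{PropNoLog} for $r=f/\eps-p_0$. The polynomial $\eps(p_0+p)$ has degree at most $CT$, and $|f-\eps(p_0+p)|_N\leq C\eps$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorFree}]
(1) By Theorems \ref{ThmNorm} and \ref{ThmMain}, the normalization can be kept bounded exactly when $\sup_N\|f\|_N<\infty$. This clearly holds if $f(x)=ax+O(x^2)$. Conversely, if it holds, the optimal slopes in the definition of $\|f\|_N$ are bounded, and $f(x)=ax+O(x^2)$ for any limit point $a$ of them.

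(2) If $f$ has the stated expansion, then $f=ax+x^2g$ with $g$ continuous. Approximating $g$ uniformly by a polynomial bounds $\deg_N(f,\eps/2)$ independently of $N$. Conversely, suppose that $\sup_NQ_N(f,\eps)<\infty$ for each $\eps$. Theorem \ref{ThmMain} gives, for each $\eps$, polynomials of bounded degree within $C\eps w_N$ of $f$. A limit point $p$ of them satisfies $|f(x)-p(x)|\leq C\eps x^2$. Hence $p(0)=0$, $f'(0)$ exists, and $p'(0)=f'(0)$. So $(f(x)-f'(0)x)/x^2$ is a uniform limit of polynomials on $[-1,1]\setminus\{0\}$, and it has a limit at $0$.
\end{proof}

We can now verify the examples listed in the introduction.

\begin{example}\label{ExSmooth}
If $p$ has degree $d$, $p(0)=0$ and $|p|\leq1$, then $\|p\|_N\leq Cd^2$ by \eqref{EqBern}. Also $\|p\|_N\leq|p|_N\leq N$.

Next, $\tanh(\beta z)=\beta z+z^2g(z)$, where $g$ is holomorphic and bounded by $C\beta^2$ on the strip $|\operatorname{Im}z|\leq1/\beta$. Truncating the Chebyshev series of $g$ at degree $d$ gives a uniform error of at most $C\beta^3e^{-cd/\beta}$ on $[-1,1]$. The stated bounds follow from Theorem \ref{ThmMain}.
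\end{example}

\begin{example}\label{ExReLU}
Let $f(x)=\max\{x,0\}$. We have $|x|\leq\sqrt Nw_N(x)/2$, and the even part of $f$ at $N^{-1/2}$ is $N^{-1/2}/2$. So $\|f\|_N$ has order $\sqrt N$. Let $\eps\leq c\sqrt N$. Jackson's theorem gives a polynomial of degree $O(N/\eps)$ which is uniformly within $\eps/(2N)$ of $f$, so $Q_N(f,\eps)\leq CN/\eps$.

For the converse, suppose $|f-p|_N\leq\delta$, where $\delta=C\eps$ is the error in Theorem \ref{ThmMain}. Put $h=12\delta/N$ and $H=Lh$, with $L$ a large constant. If $c$ is small, then $H\leq N^{-1/2}$, and
\[p(h)+p(-h)-2p(0)\geq h-6\delta/N=h/2.\]
Since $\delta\leq1/H$ and $\delta/N\leq H$, we also have $|p(x)|\leq(2/H)(x^2+H^2)$. If $p$ had degree at most $1/H$, then Lemma \ref{LemSplit} with $n=H^{-2}$ would bound the left-hand side above by $Ch^2/H=Ch/L$. This is impossible for large $L$. Hence $p$ has degree greater than $1/H$, and $Q_N(f,\eps)$ has order $N/\eps$.
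\end{example}

\section{The case of complex entries}\label{SecComplex}

In this last section, $A$ ranges over all complex $N$-by-$N$ contractions in Definition \ref{DefImpl}, and $Q_N^\C$ denotes the resulting query complexity. Let $f$ belong to the disc algebra, that is, $f$ is continuous on the closed unit disc and holomorphic inside. We write $\|f\|_\D$ for its supremum norm, and $\deg_\D(f,\eps)$ for the least $d\geq1$ such that $\|f-p\|_\D\leq\eps$ for some polynomial $p$ of degree at most $d$. A constant term costs no queries, so we assume $f(0)=0$. The Schwarz lemma then makes the weight unnecessary, and the answer does not depend on $N$.

\begin{theorem}\label{ThmComplex}
Let $f$ be in the disc algebra, with $f(0)=0$.
\begin{enumerate}
\item If $f$ is a polynomial of degree $d$, it can be implemented without error, with normalization at most $3\|f\|_\D$, using $O(d)$ queries and $O(s+\log N+\log d)$ ancilla qubits. No normalization smaller than $\|f\|_\D$ is possible.
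\item For all $\eps>0$, we have $\frac12\deg_\D(f,4\eps)\leq Q_N^\C(f,\eps)\leq C\deg_\D(f,\eps/6)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $f(z)=az+z^2g(z)$. Then $|a|\leq\|f\|_\D$ and $\|g\|_\D\leq2\|f\|_\D$. Lemma \ref{LemFactor} holds for complex $A$, and \eqref{EqFac1} gives
\begin{equation}\label{EqDisc}
\|f[A]\|\leq3\|f\|_\D.
\end{equation}

(1) As $\Delta$ need not be Hermitian, we encode $g(\Delta)$ by the method of \cite{GLS}. Follow the block-encoding of $\Delta$ by a gate which increments a counter with more than $d$ states, unless all the ancilla qubits of that encoding are $0$. The resulting unitary $W$ is such that $W^j$ is a block-encoding of $\Delta^j$ for $0\leq j\leq d$. By \cite{MW}, for a unitary $W$ and a polynomial $g$ of degree at most $d$, the matrix $g(W)$ can be block-encoded with normalization $\|g\|_\D$, using $d$ controlled applications of $W$ and one more qubit. This encodes $g(\Delta)$, and we conclude as in the proof of Theorem \ref{ThmCircuit}. The matrices $A=zI$ show that the normalization is at least $\|f\|_\D$.

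(2) If $\|f-p\|_\D\leq\eps/6$, we implement $p-p(0)$. By \eqref{EqDisc} applied to $f-p+p(0)$, the error is at most $\eps$. Conversely, run a $T$-query circuit on $U=e^{\mathrm i\theta}I$. A diagonal entry of $\alpha B(U)$ is a trigonometric polynomial of degree at most $T$, within $\eps$ of $f(e^{\mathrm i\theta})$. The de la Vall\'ee Poussin mean of order $T$ fixes it and has norm at most $3$. Applied to $f$, this mean gives a polynomial in $z$ of degree less than $2T$ within $4\eps$ of $f$.
\end{proof}

\begin{remark}
We have not treated nonholomorphic functions of complex entries, such as $\bar z$ or $|z|^2$. A lower bound which uses only the degree of the amplitudes cannot distinguish a query to $U^*$ from a query to the entrywise conjugate of $U$, so a different method seems to be needed there. We also make no claim that the gate and ancilla counts in Theorems \ref{ThmCircuit} and \ref{ThmComplex} are optimal.
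\end{remark}

\end{document}
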